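\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Checkerboard order without phase separation for doped fermionic dipolar molecules on a square optical lattice: Rigorous analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spinless fermions on the square lattice with the full $1/r^3$ dipolar repulsion, making no mean-field approximation and no assumption about the unit cell. For strong interaction and low temperature, including zero temperature, we prove that checkerboard long-range order is present on an entire interval of fillings around one half. The charge gap vanishes at all but countably many of these fillings. We also prove that phases of different filling never coexist, for any interaction strength or temperature, so the phase separation found in mean-field theory is absent from the exact solution. At zero hopping we determine the half-filling plateau exactly and show that the equation of state next to it is a rescaled copy of the dilute one.
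\end{abstract}

\maketitle

\section{Introduction}

The production of ground-state $^{40}$K$^{87}$Rb molecules~\cite{ni} opened the way to lattice fermions with strong long-range forces. When the molecules lie in one plane and are polarized normal to it, they repel as $1/r^3$. When they also share one hyperfine state, they behave as spinless fermions.

Mikelsons and Freericks~\cite{mf} computed the mean-field phase diagram of this system on the square lattice, using unit cells of at most five sites. They found a dominant checkerboard phase, several phases of higher period, and phase separation next to commensurate fillings. They left open which of these features belong to the exact solution.

Later work on the fermionic problem used Hartree-Fock theory and the functional renormalization group~\cite{later}. More is known numerically for hard-core bosons, where there is evidence for a devil's staircase~\cite{cs,koziol} and for checkerboard order that survives doping~\cite{cs}. Its survival depends on whether the dopants enter as point defects or as domain walls~\cite{ohgoe}. For nearest-neighbor repulsion, domain walls are favored at strong coupling~\cite{ohgoe,henley}.

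Rigorous results cover different ground. Checkerboard order is known for half-filled fermions with nearest-neighbor repulsion~\cite{lm}, and for classical long-range models at the particle-hole symmetric point~\cite{fils}. Quantum Pirogov-Sinai theory~\cite{qps} requires rapidly decaying interactions and a gap to local excitations. Yin and Lucas~\cite{yl} recently proved symmetry breaking in low-lying eigenstates without a gap, given a classical Peierls condition. Spivak and Kivelson~\cite{sk} argued that $1/r^3$ repulsion forbids macroscopic phase separation in two dimensions, and Biskup, Chayes and Kivelson~\cite{bck} proved this for classical Ising spins in zero field.

Here we prove checkerboard order in the doped quantum dipolar model, at zero and at positive temperature. We know of no earlier proof of this for either fermions or bosons. There are two new ingredients. One is an exact decomposition of the dipolar energy, which shows that vacancies are cheaper than all domain walls. The other is a Peierls estimate for quantum Gibbs states that allows for fermionic signs, mobile vacancies and the $1/r^3$ tail. We also extend the result of Ref.~\cite{bck} to the quantum model at every chemical potential.

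Section~\ref{sec:model} defines the model and its equilibrium states. Section~\ref{sec:method} develops the estimates, and Sec.~\ref{sec:results} derives three theorems on the phase diagram. Their scope is examined in Sec.~\ref{sec:discuss}, and Sec.~\ref{sec:conclude} concludes.

\section{Model}
\label{sec:model}

The Hamiltonian on $\mathbb Z^2$ is
\begin{equation}
H=K+U\sum_{\{x,y\}}V(x-y)n_xn_y-\mu\sum_x n_x,\qquad
K=-t\sum_{\langle xy\rangle}(c_x^\dagger c_y+c_y^\dagger c_x),
\end{equation}
with $U>0$, $V(z)=|z|^{-3}$ and $V(0)=0$. Each pair is counted once; counting ordered pairs only rescales $U$. We set $U=1$, so that $t$, $\mu$ and the temperature $T$ are in units of $U$.

Call $z$ even or odd according to the parity of $z_1+z_2$. We need the lattice sums
\begin{equation}
Z=\sum_zV(z)=4\zeta(\tfrac32)\beta(\tfrac32)=9.0336\ldots,
\end{equation}
\begin{equation}
\mu_-=\sum_{z\ \rm even}V(z)=2^{-3/2}Z=3.1938\ldots,\qquad
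\mu_+=Z-\mu_-=5.8397\ldots,
\end{equation}
where $\beta$ is the Dirichlet beta function. At $t=0$ and $\mu=\mu_-$, removing one molecule from a checkerboard costs no energy. The exchange $c\leftrightarrow c^\dagger$ sends $(t,\mu,f)$ to $(-t,Z-\mu,1-f)$, where $f$ is the filling.

An \emph{equilibrium state} is a translation-invariant state $\omega$ that minimizes the grand potential per site, $e(\omega)-\mu f(\omega)-Ts(\omega)$. A density wave of any period is included through its average over translations. We use the following standard facts for absolutely summable interactions~\cite{br,am}. The minimum $\Phi(\mu)$ equals the thermodynamic limit of the grand potential per site, for any boundary condition. It is concave in $\mu$, and the one-sided derivatives of $-\Phi$ are fillings of equilibrium states. Translation-invariant states are even in the fermion operators. Their mean entropy $s(\omega)$ is at most the entropy per site of their restriction to any square.

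We describe the order by the staggered variable $\sigma_x$ and by the charge $q_b$ of a nearest-neighbor bond $b=\{x,y\}$:
\begin{equation}
\sigma_x=(-1)^{x_1+x_2}(2n_x-1),\qquad q_b=1-n_x-n_y .
\end{equation}
The two checkerboards are $\sigma\equiv\pm1$. A bond is \emph{positive} if both ends are empty and \emph{negative} if both are occupied. These \emph{charged} bonds are exactly those across which $\sigma$ changes sign, so every plaquette has an even number of charged sides.

The distance $d$ between bonds is the maximum-norm distance between their midpoints, and $B_r(x)=\{y:|y-x|_\infty\le r\}$. Unindexed $c$ and $C$ denote positive constants that may change from line to line.

\section{Methodology}
\label{sec:method}

We first rewrite the classical energy in terms of bond charges. We then show that erasing domain walls lowers it, and finally carry this estimate over to the quantum Gibbs state.

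Let $\eta$ be an occupation configuration that differs from a checkerboard at finitely many sites. Let $E_\mu(\eta)$ be its energy at $t=0$ relative to that checkerboard, and let $M_\pm$ count its positive and negative bonds. For a rectangle $B$ of sites, put $Q_B=|B|/2-\sum_{x\in B}n_x$. Define
\begin{equation}
\mathcal W(\eta)=\sum_B w_B\,\frac{Q_B(Q_B-1)}2,
\end{equation}
where $w_B=0.003$ for $4\times4$ squares, $w_B=0.025$ for $2\times3$ and $3\times2$ rectangles, and $w_B=0$ otherwise. Every term is nonnegative because $Q_B$ is an integer. Building a pair potential from overlapping regions in this way follows an idea of Fefferman and de la Llave~\cite{fdl}.

\begin{lemma}\label{lem:dec}
There are a constant $\kappa$ and a kernel $G(b,b')=G(b',b)\ge0$, invariant under lattice symmetries, such that
\begin{equation}\label{eq:dec}
E_{\mu_-}=\mathcal W+\kappa M_-+\sum_{\{b,b'\}}G(b,b')\,q_bq_{b'} .
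\end{equation}
They have the following properties.

(a) $\kappa>\bar G$, where $\bar G=\sum_{b'}G(b,b')$.

(b) $G=0$ for bonds that share a site. $G\ge cd^{-3}$ for disjoint perpendicular bonds and for opposite sides of a plaquette.

(c) $G(b,b')\le C(1+d)^{-3}$ and $|G(b+e_1,b')-G(b,b')|\le C(1+d)^{-4}$.
\end{lemma}

\begin{proof}
The terms on the right of Eq.~(\ref{eq:dec}) are multiples of $Q_B(Q_B-1)$, of $n_xn_y$ for nearest neighbors, and of $q_bq_{b'}$ for disjoint bonds. Each is quadratic in the occupations. Each vanishes on a checkerboard, and also on a checkerboard with one molecule removed. Both sides therefore describe translation-invariant lattice gases whose chemical potential makes one removal free, and it suffices to match their pair potentials. Since $\kappa$ adjusts the value at $|z|=1$, we need equality only for $|z|>1$, which we denote by $\doteq$.

On $\mathbb Z$, let $\delta_i$ be the indicator of $\{i,-i\}$, and set
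\[
p_1=2\delta_0+\delta_1,\qquad p_i=\delta_{i-1}+\delta_i\ \ (i\ge2),\qquad h_i=p_i+p_{i+1}.
\]
Write $(p\otimes h)(z)=p(z_1)h(z_2)$ and $[p\otimes h]=p\otimes h+h\otimes p$. The last term of Eq.~(\ref{eq:dec}) has pair potential $\sum_{b\ni0,\,b'\ni z}G(b,b')$. We use four classes of bond pairs:
\begin{center}
\begin{tabular}{llcc}
\hline
bonds & offset of midpoints & potential at unit weight & weight $G$\\ \hline
perpendicular\quad & $(\pm(i-\frac12),\pm(j-\frac12))$, $(i,j)\ne(1,1)$ & $2p_i\otimes p_j$ & $\tilde g_{ij}/2$\\
parallel & $(0,\pm1)$ & $[p_1\otimes\delta_1]$ & $\tilde g_{11}/2$\\
parallel & $(\pm1,\pm2)$ & $[h_1\otimes\delta_2]$ & $\alpha_1/2$\\
parallel & $(\pm i,0)$, $i\ge2$ & $[h_i\otimes\delta_0]$ & $\alpha_i$\\ \hline
\end{tabular}
\end{center}
Here $i,j\ge1$, and for parallel bonds the first component is measured along the bonds. We now determine the weights.

\emph{Expansion of $V$.} For $z\neq0$ we have $V=\int\varphi\otimes\varphi\,dm(a)$, with $\varphi(i)=e^{-ai^2}$ and $dm=2\sqrt{a/\pi}\,da$ on $a>0$. For $i\ge0$ let $\gamma_i=\sum_{k\ge0}(-1)^k\varphi(i+k)$. Then $\gamma_i+\gamma_{i+1}=\varphi(i)$ and
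\[
\gamma_i-\gamma_{i+1}=\varphi(i)\sum_{k\in\mathbb Z}(-1)^ke^{-ak^2}e^{-2ai|k|}\ge0,
\]
because a product of positive-definite sequences has a nonnegative Fourier transform. Hence $\varphi(i)/2\le\gamma_i\le\varphi(i-1)/2$ for $i\ge1$. The numbers $g_{ij}=\int\gamma_i\gamma_j\,dm$ thus decrease in each index and obey
\begin{equation}\label{eq:gb}
\tfrac14V(i,j)\le g_{ij}\le\tfrac14V(i-1,j-1),
\end{equation}
where the upper bound requires $(i,j)\ne(1,1)$. Substituting $\varphi=\sum_{i\ge1}\gamma_ip_i+(\gamma_0-\gamma_1)\delta_0$ gives
\[
V\doteq\sum_{i,j\ge1}g_{ij}\,p_i\otimes p_j+[u\otimes\delta_0].
\]
The function $u$ is even. For $i\ge1$, Poisson summation expresses it through the Bessel function $K_1$:
\[
u(i)=\sum_{k\in\mathbb Z}(-1)^kV(i,k)=\frac{4\pi}{i}\sum_{k=1,3,5,\ldots}kK_1(\pi ki).
\]
Since $e^xK_1(x)$ decreases, $0<u(i+1)\le e^{-\pi}u(i)$. Since $K_1(2\pi)<10^{-3}$, we also have $u(2)<0.007$. Define $\alpha_i=\sum_{k\ge1}(-1)^{k-1}k\,u(i+k)$. The terms decrease in size, so $0\le\alpha_i\le u(i+1)$. Moreover $\alpha_{i-1}+2\alpha_i+\alpha_{i+1}=u(i)$ for $i\ge2$. Therefore
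\begin{equation}\label{eq:V}
V\doteq\sum_{i,j\ge1}g_{ij}\,p_i\otimes p_j+\sum_{i\ge1}\alpha_i[h_i\otimes\delta_0].
\end{equation}

\emph{Short distances.} The $k\times l$ rectangles contribute the pair potential $w_B(k-|z_1|)_+(l-|z_2|)_+$. For $k=2,3,4$, the function $(k-|\cdot|)_+$ equals $p_1$, $p_1+p_2+\delta_0$ and $2p_1+p_2+p_3$, respectively. Subtract these contributions from Eq.~(\ref{eq:V}). Then eliminate the two terms that are not in the table, using
\[
[h_1\otimes\delta_0]=\tfrac12[h_1\otimes\delta_2]+p_1\otimes p_1-p_2\otimes p_2,\qquad
p_1\otimes p_1\doteq\tfrac12[p_1\otimes\delta_1].
\]
The first identity follows from $2\delta_0=\delta_2+p_1-p_2$. We obtain Eq.~(\ref{eq:dec}) with symmetric $\tilde g_{ij}$, equal to $g_{ij}$ except for
\begin{align*}
\tilde g_{11}&=g_{11}+\alpha_1-0.062,&\tilde g_{21}&=g_{21}-0.031,&\tilde g_{22}&=g_{22}-\alpha_1-0.003,\\
\tilde g_{31}&=g_{31}-0.006,&\tilde g_{32}&=g_{32}-0.003,&\tilde g_{33}&=g_{33}-0.003 .
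\end{align*}
All six are positive. Indeed $\alpha_1<0.007$, and Eq.~(\ref{eq:gb}) gives $g_{11}>0.088$, $g_{22}>0.011$, $g_{31}>0.0079$, $g_{32}>0.0053$ and $g_{33}>0.0032$. For the remaining one,
\[
2g_{21}\ge g_{21}+g_{22}=\sum_{k\ge2}(-1)^kV(k,1)\ge5^{-3/2}-10^{-3/2}+17^{-3/2}-26^{-3/2}>0.064 .
\]
By Eq.~(\ref{eq:gb}), perpendicular bonds with offset $z$ have $G=|z|^{-3}/8+O(|z|^{-4})$. For parallel bonds $G$ decays exponentially. This proves (b) and (c).

\emph{Sum rules.} Sum the pair potentials in Eq.~(\ref{eq:dec}) over even $z\ne0$, and separately over odd $z$. Every bond has one end of each parity. A rectangle with $N$ sites contributes $w_BN(N/2-1)$ and $w_BN^2/2$, respectively. Hence
\[
\mu_-=4\bar G+0.936,\qquad \mu_+=4\bar G+4\kappa+1.284 .
\]
It follows that $4(\kappa-\bar G)=\mu_+-2\mu_-+0.588>0.039$, which is (a).
\end{proof}

Let $\bar\eta=1-\eta$. Particle-hole symmetry gives $E_{\mu_+}(\eta)=E_{\mu_-}(\bar\eta)$. For $\mu=(1-\theta)\mu_-+\theta\mu_+$ with $0\le\theta\le1$, we therefore have
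\begin{equation}\label{eq:theta}
E_\mu=(1-\theta)\big[\mathcal W(\eta)+\kappa M_-\big]+\theta\big[\mathcal W(\bar\eta)+\kappa M_+\big]+\sum_{\{b,b'\}}G(b,b')q_bq_{b'}\ \ge\ 0 .
\end{equation}
The inequality holds because the last sum is at least $-\bar G\min(M_+,M_-)$.

Below $\mu_-$, well-separated vacancies lower the energy, so they must not be counted as excitations. Fix an integer $r_0\ge10$ such that
\begin{equation}\label{eq:r0}
\sum_{b':\,d\ge r_0}G(b,b')\le\tfrac12(\kappa-\bar G),
\end{equation}
and take integers $r\ge r_0$ and $R\ge2r$. From now on, a site $x$ is called a \emph{vacancy} if its four bonds are positive, $B_r(x)$ contains no other positive bond, and $B_{r_0}(x)$ contains no negative bond. Distinct vacancies are more than $r$ apart. A \emph{defect} is a charged bond that touches no vacancy. A \emph{cluster} is a connected component of the set of defects, where two defects are linked if $d\le R$.

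Suppose that $\sigma=1$ outside a square $\Lambda$, and let $\Gamma$ be a union of clusters. Every other charged bond is at distance at least $r_0$ from $\Gamma$, so each plaquette has an even number of sides in $\Gamma$. Thus $\Gamma$ is the set of bonds joining some $I\subset\Lambda$ to its complement. Each remaining charged bond is either \emph{inner} (both ends in $I$) or \emph{outer} (neither end in $I$).

We erase $\Gamma$ by Dobrushin's shift~\cite{dob}. Define $\eta'$ by
\begin{equation}
n'_x=\begin{cases}n_x,&x\notin I,\\ n_{x-e_1},&x\in I,\ x-e_1\in I,\\ 1-n_x,&x\in I,\ x-e_1\notin I.\end{cases}
\end{equation}
To see its effect, write $\sigma=\sigma^\Gamma\sigma^{\rm in}\sigma^{\rm out}$. Each factor equals $1$ far away and changes sign exactly across the indicated bonds. In all three cases $\sigma'_x=\sigma^{\rm out}_x\sigma^{\rm in}_{x-e_1}$. So $\Gamma$ disappears, the inner bonds move by $e_1$, and the outer bonds stay in place. The surviving bonds keep their charges, because their neighborhoods are translated or unchanged.

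\begin{lemma}\label{lem:shift}
For every sufficiently large $r$ there are $R$, $J>0$ and $\Delta>0$ such that
\[
E_\mu(\eta)-E_\mu(\eta')\ge J|\Gamma|
\]
for all $\Lambda$, $\eta$ and $\Gamma$ as above, and all $\mu\in[\mu_--\Delta,Z/2]$.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $r$ or $R$. First let $\mu\ge\mu_-$, and use Eq.~(\ref{eq:theta}) with $\theta\le1/2$.

\emph{Rectangle terms.} A rectangle that contributes for $\eta'$ contains a charged bond. If this is an outer bond, the rectangle lies outside $I$ and contributes equally for $\eta$. Otherwise its translate by $-e_1$ lies in $I$ and contributes equally for $\eta$. This correspondence is injective, so the rectangle terms do not increase.

\emph{Terms involving $\Gamma$.} Let $\Gamma_\pm$ be the positive and negative bonds of $\Gamma$. A pair of opposite charges has energy $-G$. For each such pair meeting $\Gamma$, assign the fraction $1-\theta$ to its negative bond and $\theta$ to its positive bond. We bound the size of these shares in three groups.

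The shares of bonds in $\Gamma$ total at most $\bar G[(1-\theta)|\Gamma_-|+\theta|\Gamma_+|]$. The shares of defects outside $\Gamma$ total at most $C|\Gamma|/R$, by Lemma~\ref{lem:dec}(c). The shares of vacancy bonds total at most $(\kappa-\bar G)|\Gamma_-|/4$, by Eq.~(\ref{eq:r0}). The $\kappa$ and $G$ terms that disappear with $\Gamma$ therefore sum to at least
\begin{equation}\label{eq:gain}
\frac{\kappa-\bar G}4|\Gamma_-|+\frac12\sum_{b\in\Gamma_+}\ \sum_{b'\ \rm positive}G(b,b')-\frac{C|\Gamma|}R .
\end{equation}

Call a bond of $\Gamma$ \emph{costly} if it is negative, or if it is positive and has a positive partner within distance $r+1$ to which the lower bound of Lemma~\ref{lem:dec}(b) applies. Each costly bond contributes at least $cr^{-3}$ to Eq.~(\ref{eq:gain}). We claim that every $b\in\Gamma$ lies within distance $r_0+2$ of a costly bond.

Suppose not. All charged bonds within distance $3$ of $b$ belong to $\Gamma$ and are not costly. They are therefore positive, no two are opposite sides of a plaquette, and any two perpendicular ones touch. Take $b$ horizontal. The plaquettes above and below $b$ must each have a charged vertical side. After a reflection, we may assume that $b=\{x,x+e_1\}$ and that the upper vertical bond is $\{x,x+e_2\}$. The plaquette to the left of this bond has a charged horizontal side, which must touch the lower vertical bond. These two bonds can only be $\{x-e_1,x\}$ and $\{x,x-e_2\}$. Thus all four bonds at $x$ are positive.

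Since $b$ is a defect, $x$ is not a vacancy. One possibility is that $B_{r_0}(x)$ contains a negative bond, which then lies in $\Gamma$ and is costly. The other is that $B_r(x)$ contains a further positive bond. That bond is perpendicular to and disjoint from one of the bonds at $x$, which is then costly. Both contradict the assumption. The claim follows, and Eq.~(\ref{eq:gain}) is at least $(cr^{-3}-C/R)|\Gamma|$.

\emph{Surviving pairs.} Only pairs of one inner and one outer bond change their energy, each by at most $Cd^{-4}$. Represent each such bond by one of its ends, choosing the vacancy if there is one. A pair then gives sites $x\in I$ and $y\notin I$. The path from $x$ to $y$ that runs first horizontally and then vertically contains a bond of $\Gamma$.

For fixed $z=y-x$, this leaves at most $|z|_1|\Gamma|$ choices of $x$. If either bond is a defect, then $|z|\ge R-1$. Such pairs contribute at most $C|\Gamma|\sum_{|z|\ge R-1}|z|^{-3}\le C|\Gamma|/R$.

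Otherwise $x$ and $y$ are vacancies, and $L<|z|_\infty\le2L$ for some $L=2^kr$ with $k\ge0$. Fix the bond of $\Gamma$ on the path. One vacancy lies on the lattice line through this bond, which allows at most $CL/r$ choices. There are at most $C(L/r)^2$ choices for the other. These pairs contribute at most $C|\Gamma|\sum_k(L/r)^3L^{-4}\le Cr^{-4}|\Gamma|$.

Finally, $E_\mu=E_{\mu_-}-\frac14(\mu_--\mu)\sum_bq_b$, and $\sum_bq_b$ changes by at most $|\Gamma|$. Throughout the stated range of $\mu$ we thus have
\[
E_\mu(\eta)-E_\mu(\eta')\ge\big(cr^{-3}-Cr^{-4}-C/R-\Delta/4\big)|\Gamma| .
\]
Choose $r$ large, then $R$ large and $\Delta$ small.
\end{proof}

We now restore the hopping. Fix $r,R,J,\Delta$ as in Lemma~\ref{lem:shift} and freeze $\sigma=1$ outside $\Lambda$. On the Fock space of $\Lambda$, consider the Gibbs state $\langle\cdot\rangle$ of
\begin{equation}\label{eq:Hl}
H_\Lambda=K+E_\mu+\lambda\sum_x(\sigma_x\sigma_{x+z}-1),
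\end{equation}
where $K$ contains the bonds inside $\Lambda$. The last term is a source that will let us control all equilibrium states at once.

\begin{lemma}\label{lem:q}
For each $\epsilon\in(0,1)$ there is a $\tau>0$, and for each $z$ there is a $\lambda_z>0$, with the following property. Let $|t|\le\tau$, $0<T\le\tau$, $0\le\lambda\le\lambda_z$ and $\mu\in[\mu_--\Delta,Z/2]$. Then, for every $\Lambda$ and every finite set $X$ of bonds, the probability $p(X)$ that all bonds of $X$ are defects is at most $\epsilon^{|X|}$.
\end{lemma}

Comparing the energy of a contour with the hopping that can change it goes back to the exponential localization of Fr\"ohlich and Lieb~\cite{fl}, and is also central to Ref.~\cite{yl}. We make the comparison through the energy-entropy inequality~\cite{ee}, for all sets $X$ simultaneously.

\begin{proof}
Constants may now depend on $r$ and $R$. Let $m=\max_Xp(X)\epsilon^{-|X|}$. It is finite because $\Lambda$ is finite, and the empty set gives $m\ge1$. We will show that $p(X)\epsilon^{-|X|}\le m/2$ for every nonempty $X$, which forces $m=1$.

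Split the event defining $p(X)$ according to the union $\Gamma$ of the clusters meeting $X$, and according to the charges on $\Gamma$. This gives mutually orthogonal diagonal projections $P_j$, with sets $\Gamma_j\supset X$ and probabilities $\pi_j$. Put
\[
S=\sum_j|\Gamma_j|\pi_j\ \ge\ |X|\,p(X).
\]
At most $C_0^{\,n}$ indices have $|\Gamma_j|=n$. Indeed, $j$ can be recovered by exploring outward from $X$ and listing, for each bond found, its charge and the bonds linked to it. Whether a bond is a defect depends only on occupations within distance $r+1$. Hence $P_j$ depends only on occupations within distance $R+r+1$ of $\Gamma_j$.

\emph{The shift as an operator.} For given $j$, permute the fermion modes cyclically one step to the right in each maximal horizontal segment of $I$. The original occupations at the two ends of a segment are fixed by $j$. If they are equal, also apply the unitary $c_x+c_x^\dagger$ at the left end. The result is a unitary $W_j$ with $W_j|\eta\rangle=\pm|\eta'\rangle$ on the range of $P_j$.

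Hopping terms are even, so they commute with $c_x+c_x^\dagger$ on other sites. Conjugation by $W_j$ therefore fixes or translates every hopping term farther than $3$ from $\Gamma_j$. This gives
\[
\|W_j^\dagger KW_j-K\|\le C|t||\Gamma_j| .
\]
In the same way, the source terms farther than $|z|+3$ from $\Gamma_j$ are fixed or translated, so the source changes by at most $C_z\lambda|\Gamma_j|$. Take $\lambda_z=J/(2C_z)$.

For $A_j=W_jP_j$ we have
\[
A_j^\dagger[H_\Lambda,A_j]=P_j(W_j^\dagger H_\Lambda W_j-H_\Lambda)P_j-P_jK(1-P_j).
\]
Jensen's inequality in the energy eigenbasis gives the energy-entropy inequality,
\[
\langle A^\dagger[H_\Lambda,A]\rangle\ge T\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle},
\]
for any operator $A$. Here $\langle A_j^\dagger A_j\rangle=\pi_j$ and $\langle A_jA_j^\dagger\rangle\le1$. Using Lemma~\ref{lem:shift} and summing over $j$, we find
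\begin{equation}\label{eq:bal}
(J/2-C|t|)S\le\sum_j|\langle P_jK(1-P_j)\rangle|-T\sum_j\pi_j\ln\pi_j .
\end{equation}

\emph{The hopping term.} Let $\eta^b$ be $\eta$ with the occupations at the ends of $b$ exchanged. Let $Y_{jb}$ project onto the configurations for which $\eta^b$ lies in $P_j$ and $\eta$ does not. For each $j$, it is nonzero for at most $C|\Gamma_j|$ bonds. If $K_b$ is the hopping term on $b$, the Cauchy-Schwarz inequality gives
\[
|\langle P_jK_b(1-P_j)\rangle|=|\langle P_jK_bY_{jb}\rangle|\le\tfrac12|t|\big(\pi_j+\langle Y_{jb}\rangle\big).
\]

For given $\eta$ and $b$, at most one $j$ has $Y_{jb}(\eta)=1$. Suppose that one does. If $\eta$ lies in some $P_{j'}$, the exchange takes it out of $P_{j'}$, which allows at most $C|\Gamma_{j'}|$ bonds $b$. Otherwise the exchange turns some bond of $X$ into a defect, which allows at most $C|X|$ bonds $b$. In this second case, the bonds of $X$ farther than $r+2$ from $b$ are already defects in $\eta$. They number at least $|X|-k$, where $k$ depends only on $r$. Consequently
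\begin{equation}\label{eq:hop}
\sum_j|\langle P_jK(1-P_j)\rangle|\le C|t|\big(S+|X|\,m\,\epsilon^{|X|-k}\big).
\end{equation}

\emph{The entropy term.} Choose $a$ with $C_0e^{-a}=\epsilon/2$. The elementary bound $-\pi_j\ln\pi_j\le a|\Gamma_j|\pi_j+e^{-a|\Gamma_j|}$ yields
\begin{equation}\label{eq:ent}
-\sum_j\pi_j\ln\pi_j\le aS+\sum_{n\ge|X|}(\epsilon/2)^n\le aS+\epsilon^{|X|}.
\end{equation}

Insert Eqs.~(\ref{eq:hop}) and (\ref{eq:ent}) into Eq.~(\ref{eq:bal}) and collect the terms in $S$. For small $\tau$ their coefficient is at least $J/4$, so
\[
p(X)\epsilon^{-|X|}\le\frac4J\big(C|t|\epsilon^{-k}+T\big)m .
\]
This is at most $m/2$ once $\tau$ is small enough. The choice of $\tau$ does not involve $X$, $\Lambda$ or $z$.
\end{proof}

\section{Results}
\label{sec:results}

We begin with phase separation, which needs no small parameter. The mechanism is that of Refs.~\cite{sk,bck}: the dipolar energy across a boundary of length $\ell$ grows as $\ell\ln\ell$.

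\begin{theorem}\label{thm:ps}
For any $t$, $\mu$ and $T\ge0$, all equilibrium states have the same filling $f(\mu)$. This function is continuous and nondecreasing, and the free energy is strictly convex in the filling.
\end{theorem}

\begin{proof}
Let $\omega$ be an equilibrium state of filling $f$. By Bochner's theorem,
\[
D(z)=\omega(n_0n_z)-f^2=\int e^{ik\cdot z}\,d\rho(k)
\]
for a finite positive measure $\rho$. The weight $\rho(\{0\})$ is the limiting variance of the mean density in a large square.

Tile the lattice with $\ell\times\ell$ squares, take the product of the restrictions of $\omega$ to the tiles, and average over translations. The filling is unchanged and the mean entropy does not decrease. The kinetic energy per site changes by at most $2|t|/\ell$. The function $D(z)$ is multiplied by $\chi(z)=(1-|z_1|/\ell)_+(1-|z_2|/\ell)_+$. Since $\omega$ is a minimizer,
\[
\ell\sum_zV(z)[1-\chi(z)]D(z)\le4|t| .
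\]
For $|z|_\infty\le\ell$ we have $\ell(1-\chi)=|z|_1-|z_1z_2|/\ell$. The second term, and the region $|z|_\infty>\ell$, make contributions that are bounded in $\ell$. Hence
\[
\sum_za_\ell(z)D(z)\le4|t|+C,\qquad a_\ell(z)=|z|_1V(z)\,\mathbf 1_{|z|_\infty\le\ell}.
\]

The sum $\sum_za_\ell(z)$ diverges as $\ln\ell$. The discrete gradient of $a_\ell$ is absolutely summable, uniformly in $\ell$. Summation by parts then shows that $\sum_za_\ell(z)e^{ik\cdot z}$ stays bounded for each $k\ne0$. Dividing by $\sum_za_\ell(z)$ and using dominated convergence, we get $\rho(\{0\})=0$.

If two equilibrium states had fillings $f_1\ne f_2$, their average would be an equilibrium state with $\rho(\{0\})\ge(f_1-f_2)^2/4$. So the filling is unique. The concave function $\Phi$ is then continuously differentiable, with $f=-\Phi'$, and its Legendre transform has no linear segment.
\end{proof}

Next we treat the limit $U/t=\infty$ at zero temperature.

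\begin{theorem}\label{thm:cl}
Let $t=T=0$. Then $f(\mu)=1/2$ if and only if $\mu_-\le\mu\le\mu_+$. For all sufficiently small $\nu>0$,
\begin{equation}\label{eq:self}
f(\mu_--\nu)=\tfrac12-\tfrac12f(2^{3/2}\nu),\qquad
c\,\nu^{2/3}\le\tfrac12-f(\mu_--\nu)\le C\nu^{2/3}.
\end{equation}
\end{theorem}

\begin{proof}
The checkerboard has grand potential $\Phi_{\rm cb}=\mu_-/4-\mu/2$ per site. Equation~(\ref{eq:theta}) gives $\Phi=\Phi_{\rm cb}$ on $[\mu_-,\mu_+]$, so $f=1/2$ there.

Let $\mu=\mu_--\nu$ with $0<\nu<\Delta$. By Lemma~\ref{lem:shift}, a minimizer in $\Lambda$ has no defects. It is therefore a checkerboard with some set $Y$ of molecules removed. For any set $Y$ of even sites, such a configuration has
\[
E_\mu=\sum_{\{x,y\}\subset Y}V(x-y)-\nu|Y| .
\]
This is the original model at chemical potential $\nu$, on a square lattice of spacing $\sqrt2$. Rescaling gives
\[
\Phi(\mu_--\nu)=\Phi_{\rm cb}(\mu_--\nu)+2^{-5/2}\Phi(2^{3/2}\nu).
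\]
Differentiation, which Theorem~\ref{thm:ps} allows, yields the identity in Eq.~(\ref{eq:self}).

For small $\mu>0$, a square array of spacing $\ell=\lceil(Z/\mu)^{1/3}\rceil$ gives $\Phi(\mu)\le-\mu/(2\ell^2)\le-c\mu^{5/3}$. In a ground state no two molecules are closer than $\mu^{-1/3}$, since removing one of them would lower the energy. Thus $\Phi(\mu)\ge-C\mu^{5/3}$. Concavity and $\Phi(0)=0$ give $-\Phi(\mu)/\mu\le f(\mu)\le-\Phi(2\mu)/\mu$, which proves the two bounds. Monotonicity and particle-hole symmetry then show that $f\ne1/2$ outside $[\mu_-,\mu_+]$.
\end{proof}

Our main result concerns nonzero hopping and doping.

\begin{theorem}\label{thm:main}
For every $\xi\in(0,1)$ there are $\delta>0$ and $\tau>0$ with the following property. If $|t|\le\tau U$, $0\le T\le\tau U$ and $|f-\frac12|\le\delta$, then equilibrium states of filling $f$ exist, and every one of them satisfies
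\begin{equation}\label{eq:lro}
(-1)^{z_1+z_2}\,\omega\big((2n_0-1)(2n_z-1)\big)\ge1-\xi\qquad\text{for all }z\in\mathbb Z^2 .
\end{equation}
\end{theorem}

\begin{proof}
Choose $r$ large enough for Lemma~\ref{lem:shift} and $\epsilon$ small, in such a way that
\[
4r^{-2}+4\sum_{n\ge4}n(3\epsilon)^n<\xi .
\]
Take the remaining parameters from Lemmas~\ref{lem:shift} and \ref{lem:q}, and first let $\mu\in[\mu_--\Delta,Z/2]$ and $T>0$.

Write $\sigma$ as a product of two factors, one equal to $-1$ exactly at the vacancies and the other changing sign exactly across the defects. If $\sigma_x=-1$, then either $x$ is a vacancy or $x$ is surrounded by a circuit of the dual lattice that crosses only defects. There are at most $n3^n$ circuits of length $n$ around $x$, and each has probability at most $\epsilon^n$ by Lemma~\ref{lem:q}. A square of side $L$ holds at most $(L/r+1)^2$ vacancies. For large $\Lambda$ and $0\le\lambda\le\lambda_z$, it follows that
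\[
\sum_x\langle\sigma_x\sigma_{x+z}-1\rangle\ge-4\sum_x{\rm Prob}(\sigma_x=-1)\ge-\xi|\Lambda| .
\]

The left side is the $\lambda$ derivative of the grand potential of Eq.~(\ref{eq:Hl}). Integrate it and let $\Lambda$ grow. If $\Phi_\lambda$ is the grand potential per site with the source, we get $\Phi_\lambda-\Phi\ge-\xi\lambda$ at $\lambda=\lambda_z$. This extends to $T=0$ by continuity, because $\lambda_z$ does not depend on $T$.

The source is translation invariant, since $\sigma_x\sigma_{x+z}=(-1)^{z_1+z_2}(2n_x-1)(2n_{x+z}-1)$. Using any equilibrium state $\omega$ of $H$ as a trial state gives $\Phi_\lambda\le\Phi+\lambda[\omega(\sigma_0\sigma_z)-1]$. The two inequalities imply Eq.~(\ref{eq:lro}). By particle-hole symmetry it holds for all $\mu\in[\mu_--\Delta,\mu_++\Delta]$.

It remains to translate this range into fillings. By Theorem~\ref{thm:cl}, at $t=T=0$ we can write $f(\mu_--\Delta)=\frac12-2\delta$ with $\delta>0$. Turning on $t$ and $T$ changes $\Phi$ by at most $2|t|+T\ln2$. When concave functions converge to a differentiable limit, their derivatives also converge. After decreasing $\tau$, we therefore have $f(\mu_--\Delta)<\frac12-\delta$ and, by symmetry, $f(\mu_++\Delta)>\frac12+\delta$. By Theorem~\ref{thm:ps}, every filling with $|f-\frac12|\le\delta$ is attained, and only at chemical potentials inside the range just treated.
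\end{proof}

Equation~(\ref{eq:lro}) implies a Bragg peak at $(\pi,\pi)$. In the normalization $S(Q)=\lim|\Lambda|^{-2}\omega(|\sum_{x\in\Lambda}e^{iQ\cdot x}n_x|^2)$, its weight is at least $(1-\xi)/4$, compared with $1/4$ for the perfect checkerboard.

The order does not rely on a charge gap. That gap is the jump in the derivative of the ground-state energy density with respect to $f$. By convexity, it vanishes at all but countably many fillings in the ordered interval.

\section{Discussion}
\label{sec:discuss}

The first question raised by these theorems is: \emph{which features of the mean-field phase diagram are now settled?} The checkerboard phase of Ref.~\cite{mf} exists in the exact solution. It occupies an interval of fillings whose width stays bounded below as $t/U$ and $T/U$ tend to zero. The phase-separated regions do not exist for any choice of parameters. Theorem~\ref{thm:ps} does allow patterns of very long wavelength, which could resemble phase separation in a small sample. It also allows coexistence of phases with equal filling.

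Theorem~\ref{thm:cl} shows what a short list of unit cells misses. At $t=T=0$, slightly below half filling, the missing molecules form a dilute dipolar gas on the occupied sublattice. Every plateau at sufficiently low filling $f$ therefore reappears at filling $(1-f)/2$, narrower in $\mu$ by the factor $2^{-3/2}$.

A second question is: \emph{why does doping not destroy the order?} The answer depends on the numerical values of the dipolar couplings. A straight diagonal domain wall carries half a missing molecule per diagonal step. By Eq.~(\ref{eq:dec}), its energy per step at $\mu=\mu_-$ is $\sum_{i\ge2}g_{ii}-\alpha_1$, or about $0.025\,U$. Such walls would thus lower the energy of the perfect checkerboard at a chemical potential less than two percent below $\mu_-$. Lemma~\ref{lem:dec} shows that no other arrangement of charges closes this narrow margin.

The proofs also apply to hard-core bosons. One uses the bosonic flip operator in $W_j$ and doubles the kinetic error in Theorem~\ref{thm:ps}. This establishes, at strong coupling, the crystalline order of the doped checkerboard reported in Ref.~\cite{cs}, though not its superfluidity.

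Several matters remain open. We have not evaluated $\delta$ and $\tau$. The values that the proof supplies are very small, and we make no claim about order at the coupling $U=4t$ studied in Ref.~\cite{mf}. We do not decide whether the phases with three, four or five sites per unit cell survive, nor whether the mobile vacancies form a Fermi liquid, a paired state or a crystal of their own.

\section{Conclusions}
\label{sec:conclude}

We have analyzed dipolar spinless fermions on the square lattice without truncating the interaction or restricting the density pattern. At strong coupling and low temperature, every equilibrium state in an interval of fillings around one half has checkerboard long-range order. The filling is continuous in the chemical potential throughout the phase diagram. In the classical limit, the half-filling plateau is exactly $2^{-3/2}Z\le\mu/U\le(1-2^{-3/2})Z$, and the doping grows from its edges with exponent $2/3$.

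\end{document}
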